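\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title[Stable non-uniqueness in multiphase mean curvature flow]{Stable non-uniqueness in planar multiphase mean curvature flow: The failure of generic uniqueness for obtuse surface tensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that non-uniqueness in planar multiphase mean curvature flow cannot in general be removed by perturbing the initial data. For three phases whose surface tensions form a slightly obtuse triangle, we construct a $C^1$-open set of initial partitions, each of which evolves smoothly until one phase vanishes and then has two different smooth continuations. These tensions include ones given by the Read--Shockley formula. The mechanism is a dynamically stable self-similar collapse of a four-sided grain. The right angle is a sharp threshold for this mechanism: without obtuse triangles of tensions, every such collapse is linearly unstable.
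\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A partition of the plane that moves by mean curvature is determined by its initial state until its topology changes. Fischer, Hensel, Laux, and Simon \cite{FHLS} proved this in the large class of $\mathrm{BV}$ solutions, for all admissible surface tensions. They also illustrate what can go wrong afterwards: a four-sided grain shrinks to a point and leaves a quadruple junction that can open in two ways. That example is highly symmetric. The expectation, which goes back to Ilmanen and is recorded in \cite[Section 1.2]{FHLS}, is that almost every small perturbation of a planar initial partition has a unique evolution. The flow would then be well-posed for generic data, through its topology changes.

In the present work we show that this expectation is false for the class of surface tensions treated in \cite{FHLS}. We exhibit an open set of tensions and, for each of them, an open set of initial data whose flow develops a quadruple junction with two smooth continuations. Three phases suffice, which is the smallest possible number. No new grain is nucleated, and neither continuation keeps an unstable junction. Every sufficiently small perturbation of such data, random or not, leads to the same two alternatives.

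The key observation is that the collapse of a four-sided grain can be an attractor of the flow. This happens as soon as three surface tensions pass the Pythagorean relation $\sigma_{02}^2=\sigma_{01}^2+\sigma_{12}^2$.

\subsection{Multiphase mean curvature flow}
We use the model of \cite{FHLS}. Each interface moves with normal velocity equal to its curvature, and the surface tensions enter through the balance of forces at triple junctions. Short-time existence is due to Bronsard and Reitich \cite{BR}; see also \cite{DGK}. For equal tensions, the formation of singularities is surveyed in \cite{MNPS}. In that case the flow can be restarted from a junction of higher order by inserting a self-similarly expanding network \cite{INS,LMPS}, and different expanders give different continuations. Weak-strong uniqueness has been extended to double bubbles in $\R^3$ \cite{HL} and past the vanishing of a circular grain \cite{FHMM}.

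\subsection{The uniqueness properties for generic initial data}
For two phases, the comparison principle makes non-uniqueness exceptional, since only countably many level sets of a viscosity solution can fatten \cite{CGG,ES}. Examples of non-uniqueness from smooth or singular surfaces \cite{ACI,Il,Mo} therefore concern special data. Generic two-phase flows are also known to have simple singularities in various settings; see \cite{CM,DHS}.

For networks, the evidence for generic uniqueness comes from the study of self-similar shrinkers with equal tensions, begun numerically by H\"attenschweiler \cite{Ha}. Chen and Guo \cite{CG} classified those with one bounded region. Chang \cite{Ch} showed that the four-ray and five-ray stars, the fish, and the rocket are unstable, and that shrinkers with several bounded regions can be perturbed away. The remaining shrinkers have at most three rays. Convergence to the spoon and to the symmetric lens was proved in \cite{Pl,BN}. We know of no earlier example of an open set of smooth data from which a mean curvature flow has two smooth continuations.

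Our results do not decide Ilmanen's conjecture for equal tensions. They show that it depends on the values of the tensions, and cannot follow from the gradient flow structure, from calibrations, or from admissibility alone. We do not exclude that an additional selection rule singles out one of the two continuations.

\subsection{Stable singularities and the entropy}
Several ideas that we use come from elsewhere. The notion of linear stability, and the use of Huisken's Gaussian length \cite{Hu} maximized over centers and scales, are due to Colding and Minicozzi \cite{CM}. The reduction of the second variation to a drift Laplacian on potentials is known for Lagrangian shrinkers \cite{LZ}. The convergence argument follows Simon \cite{Si} and Schulze \cite{Sch}. The continuation adapts the gluing construction of Ilmanen, Neves, and Schulze \cite{INS} to unequal tensions and $C^1$ data. The shrinker equation is the integrable equation of Abresch and Langer \cite{AL}, which Chen and Guo \cite{CG} also consider for unequal tensions. What is new is the stability of a shrinker with four rays, the threshold at which it appears, and the consequence for uniqueness.

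\section{Main results}

\subsection{Failure of generic uniqueness}
The terminology is explained in Section~\ref{sec:def}. Phases are numbered from $0$.

\begin{theorem}[Stable non-uniqueness for three phases]\label{thm:main}
Let $\sigma^*$ be a triple of positive surface tensions with $(\sigma^*_{02})^2=(\sigma^*_{01})^2+(\sigma^*_{12})^2$. For every $\sigma$ sufficiently close to $\sigma^*$ with
\begin{equation}\label{eq:obtuse}
\sigma_{02}^2>\sigma_{01}^2+\sigma_{12}^2,
\end{equation}
there is a non-empty $C^1$-open set of initial data, each of which has the following properties.
\begin{itemize}
\item[i)] The flow is regular up to a time $T$ at which phase $0$ shrinks to a point. At time $T$ the interface is a closed $C^1$ curve with exactly one self-intersection, which is transversal.
\item[ii)] The flow has two continuations. In one of them phase $1$ consists of two smooth discs, and in the other of a single smooth disc. Both remain smooth until the discs shrink to round points.
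\end{itemize}
Both evolutions are $\mathrm{BV}$ solutions with continuous energy. Immediately after $T$, the area of phase $1$ decreases at rate $4\pi$ in the first and at rate $2\pi$ in the second.
\end{theorem}

\begin{proof}
Take $\Sigma$ from Proposition~\ref{prop:shrinker}. In Proposition~\ref{prop:stable}, let $\cB$ be a figure-eight curve whose lobes continue the two sectors of phase~$1$. This gives i). Proposition~\ref{prop:restart} applies to either pair of opposite sectors, because the other two sectors carry the same phase. The resulting curves are smooth and embedded, so the remaining assertions follow from the theorems of Gage--Hamilton and Grayson \cite{GH,Gr}.
\end{proof}

For example, the theorem applies to $\sigma_{01}=\sigma_{12}=1$ and $\sigma_{02}$ slightly larger than $\sqrt2$. It also applies to the standard energies of low-angle grain boundaries \cite{RS}, which for a misorientation $\beta$ below the saturation angle $\theta_*\in(0,\pi/4)$ are
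\[
f(\beta)=\frac{\beta}{\theta_*}\Big(1-\log\frac{\beta}{\theta_*}\Big).
\]

\begin{corollary}[Read--Shockley tensions]
For every saturation angle there is a non-empty open set of triples of lattice orientations for which the conclusion of Theorem~\ref{thm:main} holds.
\end{corollary}

\begin{proof}
Give the phases $0,1,2$ the orientations $-\beta,0,\beta$ with $2\beta<\theta_*$. Then $\sigma_{01}=\sigma_{12}$ and
\[
\frac{\sigma_{02}}{\sigma_{01}}=2-\frac{2\log2}{1-\log(\beta/\theta_*)}.
\]
This decreases in $\beta$ and equals $\sqrt2$ at $\beta_*=2^{-2-\sqrt2}e\,\theta_*\approx0.255\,\theta_*$. Take $\beta$ slightly below $\beta_*$, and note that the hypotheses of Theorem~\ref{thm:main} are open.
\end{proof}

The phenomenon does not rely on the merging of grains of the same phase. The five-phase scenario sketched in \cite{FHLS} also occurs for an open set of data.

\begin{theorem}[Stable non-uniqueness for five distinct grains]\label{thm:five}
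There are admissible tensions for five phases and a non-empty $C^1$-open set of initial data, in which each phase is a single grain, with the following property. The flow is regular until phase $0$ shrinks to a point, and it then has two continuations. In the first a new interface between phases $1$ and $3$ opens at that point. In the second a new interface between phases $2$ and $4$ opens there.
\end{theorem}

\begin{proof}
Let
\[
\sigma_{01}=\sigma_{03}=\sigma_{12}=\sigma_{23}=\sigma_{34}=\sigma_{14}=\sigma_{24}=1,
\]
and let $\sigma_{02}=\sigma_{04}$ be slightly larger than $\sqrt2$. Proposition~\ref{prop:shrinker} gives a shrinker with $\vartheta<\pi/3$. We label its four sectors $1,2,3,4$, with $1$ and $3$ the narrow ones. Choose $\sigma_{13}=a\in(0,2\sin\vartheta)$ small.

There is a non-degenerate triangle $q_0,q_1,q_2$ in $\R^2\subset\R^4$ with
\[
|q_0-q_1|^2=1-\tfrac{a^2}4,\qquad |q_0-q_2|^2=\sigma_{02}^2-\tfrac14,\qquad |q_1-q_2|^2=\tfrac34-\tfrac{a^2}4.
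\]
The points $q_0$, $q_1\pm\frac a2e_3$, $q_2\pm\frac12e_4$ show that $\sigma$ is admissible.

To obtain $\cB$, close the sectors $1$ and $3$ to lobes, and join the lobes away from the origin by an edge separating $2$ from $4$. Condition \eqref{eq:star} below holds before the singular time because $2\sigma_{02}<3$, and afterwards because all remaining tensions are at most $1$. Now apply Proposition~\ref{prop:stable}. Then apply Proposition~\ref{prop:restart}, once with $\gamma=\pi/2-\vartheta$ and once with $\gamma=\vartheta$.
\end{proof}

Condition \eqref{eq:obtuse} cannot be weakened, in the following sense.

\begin{theorem}[Sharpness of the threshold]\label{thm:sharp}
Suppose that $\sigma_{ij}^2\le\sigma_{ik}^2+\sigma_{kj}^2$ for all distinct phases $i,j,k$. Then a polygonal shrinker with $m$ rays has index at least $m$. In particular, it is linearly unstable if $m\ge4$.
\end{theorem}

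For equal tensions this recovers the instability of the four-ray and five-ray stars \cite{Ch}.

\subsection{The stable singularity and its continuations}
Theorems~\ref{thm:main} and~\ref{thm:five} rest on three propositions.

\begin{proposition}[A linearly stable shrinker with four rays]\label{prop:shrinker}
For $\sigma$ as in Theorem~\ref{thm:main} there is a polygonal shrinker $\Sigma$ with four rays and the following properties.
\begin{itemize}
\item[i)] It is symmetric in both coordinate axes, and its junctions lie outside $\overline B_{\sqrt2}$. Its rays make an angle $\vartheta>0$ with the $x_1$-axis, and $\vartheta\to0$ as $\sigma\to\sigma^*$.
\item[ii)] The bounded region has phase $0$, the two narrow sectors have phase $1$, and the two wide sectors have phase $2$.
\item[iii)] Its index is $3$ and its nullity is $1$.
\end{itemize}
\end{proposition}

Let $\cC$ be the union of the two lines containing the rays of $\Sigma$. Let $\cB$ be a compact network that agrees with $\cC$ in $B_1$, is smooth and regular away from the origin, and is straight near its junctions. For large $\lambda$, let $\Gamma^\lambda$ equal $\Sigma$ in $B_\lambda$ and $\lambda\cB$ outside. We allow any labelling of the phases that gives the edges of $\Sigma$ their tensions.

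\begin{proposition}[Nonlinear stability]\label{prop:stable}
There are $\lambda,\delta>0$ such that the flow from every initial datum $\delta$-close to $\Gamma^\lambda$ is regular up to a time $T$ at which the central grain shrinks to a point $x_0$. As $t\uparrow T$, the networks $(\Gamma_t-x_0)/\sqrt{T-t}$ converge locally smoothly to a rotation of $\Sigma$.

Away from $x_0$, the networks $\Gamma_t$ converge smoothly to a regular network. Near $x_0$ this limit consists of four $C^1$ arcs, tangent to the rays of the rotated shrinker. The energy is continuous up to time $T$.
\end{proposition}

\begin{proposition}[Continuation]\label{prop:restart}
Let $\Gamma_T$ be a limit network as in Proposition~\ref{prop:stable}. Choose two opposite sectors at $x_0$, of opening angle $2\gamma$, and let $i$ and $j$ be the phases of the other two sectors. If
\[
\sigma_{ij}<2\sigma_{12}\cos\gamma,
\]
then there is a continuation in which the chosen sectors are separated. In it the other two sectors meet along a new edge if $i\ne j$, and merge if $i=j$.
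\end{proposition}

\subsection{Basic definitions}\label{sec:def}
As in \cite{FHLS}, surface tensions $\sigma_{ij}$ are \emph{admissible} if they are the distances between the vertices of a non-degenerate Euclidean simplex. In particular $\sigma_{ii}=0$. For three phases admissibility is the strict triangle inequality.

On an oriented curve, $s$ is arclength, $\tau$ is the unit tangent, $n$ is its counter-clockwise rotation by $90^\circ$, and $k=\tau_s\cdot n$. We write $x\wedge\tau=-x\cdot n$. In sums over the edges at a junction, the edges are oriented away from the junction.

\begin{definition}[Regular networks and flows]
A \emph{regular network} consists of finitely many properly embedded $C^{2,1/2}$ curves, called edges, which meet only at their endpoints and three at a time. Each complementary region carries a phase, with different phases on the two sides of each edge. Let $\sigma$ also denote the function equal to $\sigma_{ij}$ on an edge between phases $i$ and $j$. We require $\sum\sigma\tau=0$ at each junction. The energy is $\int_\Gamma\sigma\ds$.

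An \emph{initial datum} is a compact regular network with $\sum\sigma k=0$ at each junction. A \emph{regular flow} is a family of regular networks, smooth after its initial time, with normal velocity $kn$.
\end{definition}

All evolving networks in this paper satisfy the following condition, which for three phases is again the triangle inequality:
\begin{equation}\label{eq:star}
\textstyle\sum\sigma>2\max_\Gamma\sigma\quad\text{at every junction.}
\end{equation}

We say that $\Gamma$ is \emph{$\eta$-close} to $\Gamma'$ in $B_R$ if there is a map from $\Gamma'\cap B_R$ into $\Gamma$ that respects junctions and phases, is within $\eta$ of the identity in $C^1$ on each edge, and covers $\Gamma\cap B_{R-1}$. If no ball is named, we take $R=\infty$. This defines the $C^1$ and $C^1_{\rm loc}$ topologies.

\begin{definition}[Continuations]
Suppose that a regular flow on $[0,T)$ converges to a partition as $t\uparrow T$. A \emph{continuation} is a regular flow on an interval $(T,T+t_0]$ whose phases and energy converge, as $t\downarrow T$, to those of this partition. Phases are required to converge in $L^1_{\rm loc}$.
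\end{definition}

A regular flow satisfies the integral identities that define $\mathrm{BV}$ solutions in \cite{FHLS}, with equality in the energy balance. These identities are additive in time. Hence a flow followed by a continuation is a $\mathrm{BV}$ solution.

We use the following standard facts. Every initial datum generates a regular flow for a short time \cite{BR,DGK}. Near an edge, or near a junction whose edges are not short, a curvature bound in a parabolic cylinder implies scale-invariant bounds on all derivatives of the curvature in a smaller cylinder. This follows from the linear parabolic theory of \cite{So}; the junction conditions are complementing by \cite{BR}. In particular, a flow can be extended as long as these bounds hold and the network stays uniformly embedded.

Set
\[
\rho(x)=e^{-|x|^2/4},\qquad F(\Gamma)=\int_\Gamma\sigma\rho\ds,\qquad F(\Gamma;y,\ell)=F\big((\Gamma-y)/\sqrt\ell\,\big).
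\]
Huisken's monotonicity formula \cite{Hu} holds for regular flows, because the junction terms cancel by $\sum\sigma\tau=0$. Thus $F(\Gamma_t;y,t_0-t)$ is non-increasing in $t$. In particular, a bound $\mathcal H^1(\Gamma\cap B_r(x))\le\Lambda r$ on the length ratios persists, with a larger constant.

\begin{definition}[Polygonal shrinkers]
A \emph{polygonal shrinker} is a regular network $\Sigma$ with $k+\frac12x\cdot n=0$ that consists of a curvilinear polygon $P$ around the origin and one outward radial ray at each corner. Its \emph{index} and \emph{nullity} are those of the form
\begin{equation}\label{eq:Q}
Q(u)=\int_\Sigma\sigma\big(\rho^{-2}(\rho u)_s^2-u^2\big)\rho\ds
\end{equation}
on normal variations $un$ with $\sum\sigma u=0$ at the junctions.
\end{definition}

The form $Q$ is the second variation of $F$; see Section~\ref{sec:reduced}. Translations and dilations always give three negative directions, and $\Sigma$ is called \emph{linearly unstable} if its index exceeds $3$. The networks $\sqrt{-t}\,\Sigma$ form a flow. Applying the monotonicity formula to it and letting the initial time tend to $-\infty$ gives
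\begin{equation}\label{eq:entropy}
F(\Sigma;y,\ell)\le F(\Sigma)\qquad\text{for all }y\in\R^2,\ \ell>0.
\end{equation}

\subsection{Structure of the paper}
Section~\ref{sec:outline} describes the mechanism. Section~\ref{sec:linear} constructs the shrinker and proves the linear statements. Section~\ref{sec:nonlinear} proves nonlinear stability, and Section~\ref{sec:restart} constructs the continuations.

\section{Outline of the strategy}\label{sec:outline}

The index of a polygonal shrinker is the number of eigenvalues below $1$ of a drift Laplacian on the network. The function $|x|^2-2$ is always an eigenfunction with eigenvalue $1$, so its sign changes control the index.

If no triangle of tensions is obtuse, every corner is a local maximum of $|x|$ on the polygon. Each ray then lies in its own nodal domain and accounts for one unit of the index. If the triangle is obtuse, $|x|$ increases through the corner, and two rays can share a nodal domain. Our shrinker is a lens whose two tips are cut off by short edges, with two rays at each tip. As $\sigma\to\sigma^*$ the short edges disappear and the rays of each pair coincide.

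To pass to the nonlinear problem, we use that a curve from a point to infinity has at least the Gaussian length of the radial ray. This bounds $F$ from below by a functional of the polygon alone. After a suitable translation and dilation, that functional is strictly larger for any polygon not similar to $P$ but close to it. The monotonicity formula therefore traps the flow near $\Sigma$. At the singular time the four rays form a crossing, and either pair of opposite sectors can retract from it.

\section{A stable shrinker: Proofs of Proposition~\ref{prop:shrinker} and Theorem~\ref{thm:sharp}}\label{sec:linear}

\subsection{Construction of the shrinker}
Use polar coordinates $(r,\varphi)$ along an edge traversed counter-clockwise. Let $\psi\in(0,\pi)$ be the angle from the outward radial direction to $\tau$. The shrinker equation reads $k=\frac12r\sin\psi$, that is,
\begin{equation}\label{eq:ode}
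\frac{\mathrm dr}{\mathrm d\varphi}=r\cot\psi,\qquad \frac{\mathrm d\psi}{\mathrm d\varphi}=\frac{r^2}2-1.
\end{equation}
The quantity $g(r)\sin\psi$ is constant, where $g(r)=re^{-r^2/4}$. The function $g$ increases up to $r=\sqrt2$ and decreases afterwards.

Suppose that an edge of tension $\sigma_{02}$ arrives at a junction with angle $\psi_2$, and that an edge of tension $\sigma_{01}$ leaves with angle $\psi_1$. These balance an outward ray of tension $\sigma_{12}$ exactly if
\[
\sigma_{02}(\cos\psi_2,\sin\psi_2)=\sigma_{01}(\cos\psi_1,\sin\psi_1)+\sigma_{12}(1,0).
\]
This determines $0<\psi_2<\psi_1<\pi$, and
\begin{equation}\label{eq:cos}
2\sigma_{01}\sigma_{12}\cos\psi_1=\sigma_{02}^2-\sigma_{01}^2-\sigma_{12}^2.
\end{equation}
Thus $\psi_1=\pi/2$ for $\sigma^*$, and \eqref{eq:obtuse} says that $\psi_1<\pi/2$.

For $r_0\ge\sqrt2$, solve \eqref{eq:ode} backwards from $(r_0,\psi_2)$ until $\psi=\pi/2$. The radius decreases monotonically to the root of $g=g(r_0)\sin\psi_2$ below $\sqrt2$. We call this arc the \emph{long half-edge}, and denote the polar angle that it spans by $\vartheta_2(r_0)$.

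For $r_0>\sqrt2$, solve \eqref{eq:ode} forwards from $(r_0,\psi_1)$ until $\psi=\pi/2$. Along this \emph{short half-edge} the radius increases, so its polar angle satisfies
\begin{equation}\label{eq:short}
0<\vartheta_1(r_0)\le\frac{\pi/2-\psi_1}{r_0^2/2-1}.
\end{equation}
Both angles depend continuously on $r_0$ and $\sigma$.

\textit{Step 1: $\vartheta_2(\sqrt2)<\pi/2$.} Put $z=r^2/2$, $G=g(r)/g(\sqrt2)$, and $c=\sin\psi_2$. Then $G^2=ze^{1-z}$ and $\mathrm dG=G(1-z)\,\mathrm dr/r$. For $0<z<1$, the inequality $e^{1-z}>2-z$ is equivalent to $(1-z)^2>1-G^2$. Since $\sin\psi=c/G$, we obtain
\[
\vartheta_2(\sqrt2)=\int_c^1\frac{c\,\mathrm dG}{G(1-z)\sqrt{G^2-c^2}}
<\int_c^1\frac{c\,\mathrm dG}{G\sqrt{(1-G^2)(G^2-c^2)}}=\frac\pi2.
\]

\textit{Step 2: $\vartheta_2(r_0)>\pi/2$ for large $r_0$.} Let $\psi_*$ be the value of $\psi$ where the long half-edge crosses $r=\sqrt2$. It is exponentially small in $r_0$. Inside this circle we have $\mathrm d\psi/\mathrm d\varphi\ge-1$, and outside we have $\mathrm d\psi/\mathrm d\varphi\le r_0^2/2$. Hence, for large $r_0$,
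\[
\vartheta_2(r_0)\ge\frac\pi2-\psi_*+\frac{2(\psi_2-\psi_*)}{r_0^2}>\frac\pi2.
\]

\textit{Step 3: Closing the polygon.} By Steps 1 and 2 there are $\sqrt2<R_0<R_1$ with $\vartheta_2(R_0)<\pi/2<\vartheta_2(R_1)$ for the tensions $\sigma^*$. By \eqref{eq:short} and continuity, for every obtuse $\sigma$ near $\sigma^*$ there is $r_0\in[R_0,R_1]$ with $\vartheta_1(r_0)+\vartheta_2(r_0)=\pi/2$.

Join the two half-edges and attach the ray. After a rigid motion fixing the origin, we get a tree in the first quadrant whose short and long half-edges end perpendicularly on the $x_1$-axis and the $x_2$-axis. Reflection in the axes gives $\Sigma$, with $\vartheta=\vartheta_1(r_0)$. This proves parts i) and ii) of Proposition~\ref{prop:shrinker}.

\subsection{The drift Laplacian}
Let $\Sigma$ be any polygonal shrinker, and let $\|\cdot\|$ be the norm of $L^2(\sigma\rho\ds)$. Consider
\[
\cL f=\rho^{-1}(\rho f_s)_s
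\]
on continuous functions with $\sum\sigma f_s=0$ at the junctions. The operator $-\cL$ is self-adjoint with quadratic form $\|f_s\|^2$. Its spectrum is discrete because of the Gaussian weight.

Restrictions of smooth functions on $\R^2$ satisfy the junction conditions. With $w=|x|^2-2$, the shrinker equation and $x_{ss}=kn$ give
\begin{equation}\label{eq:eigen}
\cL x_i=-\tfrac12x_i,\qquad \cL w=-w,\qquad \cL(x_1x_2)=-x_1x_2+2\tau_1\tau_2.
\end{equation}
We write $q(f)=\|f_s\|^2-\|f\|^2$.

\begin{lemma}\label{lem:index}
The index of $\Sigma$ is the number of eigenvalues of $-\cL$ in $[0,1)$. Its nullity is the multiplicity of the eigenvalue $1$.
\end{lemma}

\begin{proof}
Let $h=1/(\sigma\rho)$ on the counter-clockwise oriented polygon, and $h=0$ on the rays. Then $\sum\sigma h=0$ at the junctions, and $\int_Ph\ds\neq0$. So every $u$ in the domain of $Q$ has the form $ch+f_s$, where $f$ lies in the domain of $\cL$ and is unique up to a constant. Since $(\rho h)_s=0$ and $h$ is orthogonal to $f_s$,
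\[
Q(ch+f_s)=-c^2\|h\|^2+\|\cL f\|^2-\|f_s\|^2.
\]
An eigenfunction with eigenvalue $\mu$ contributes $\mu(\mu-1)\|f\|^2$. The direction $h$ takes the place of the constant eigenfunction in the count.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:shrinker} iii)]
We show that the eigenfunctions with eigenvalue at most $1$ are spanned by $1,x_1,x_2,w$. We may assume that an eigenfunction is even or odd in each coordinate, and restrict it to the tree in the first quadrant. It satisfies a Neumann or a Dirichlet condition at each of the two ends on the axes. Let $p$ be the junction of this tree.

\textit{Step 1: The symmetry classes of $1$, $x_1$, and $x_2$.} On the tree, $w$ has exactly one zero $p_0$. It lies in the interior of the long half-edge and is simple. The function $w$ satisfies the junction conditions and both Neumann conditions. For every $f$ of finite energy with $f(p_0)=0$, integration by parts on the two sides of $p_0$ therefore gives
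\begin{equation}\label{eq:ground}
q(f)=\int\sigma\rho\,w^2\big((f/w)_s\big)^2\ds\ge0.
\end{equation}

Let $f_0\in\{1,x_1,x_2\}$, and let $f$ be an eigenfunction in the same class, orthogonal to $f_0$, with eigenvalue at most $1$. As $f_0(p_0)\ne0$, we can choose $c$ such that $f-cf_0$ vanishes at $p_0$. Then
\[
0\le q(f-cf_0)=q(f)+c^2q(f_0),\qquad q(f)\le0,\qquad q(f_0)<0.
\]
Hence $c=0$ and $q(f)=0$. By \eqref{eq:ground}, $f$ is a multiple of $w$ on each side of $p_0$. Since $f$ is smooth at $p_0$, it is a multiple of $w$ on the whole tree.

\textit{Step 2: The class that is odd in both coordinates.} We claim that $q$ is positive definite on this class when $\sigma$ is close to $\sigma^*$. It suffices to show this along a subsequence of any sequence $\sigma\to\sigma^*$. We may assume that $r_0$ converges. The long half-edges then converge smoothly to a convex arc from the $x_1$-axis to the $x_2$-axis.

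Along this arc the tangent turns from $(-\cos\psi_2,\sin\psi_2)$ to $(-1,0)$, so $\tau_1\tau_2<0$ in its interior. The function $x_1x_2$ is positive in the interior and vanishes at both ends, and $-\cL(x_1x_2)>x_1x_2$ by \eqref{eq:eigen}. Testing this with the first Dirichlet eigenfunction shows that the first Dirichlet eigenvalue of the arc exceeds $1$. The same holds, with a uniform gap, for the nearby long half-edges.

Now let $f$ vanish at both ends on the axes. We estimate the three contributions to $q(f)$.
\begin{itemize}
\item On the long half-edge, subtract from $f$ a fixed cutoff function times $f(p)$. The gap shows that the contribution is at least $-Cf(p)^2$.
\item On the ray we have $w>0$, and the substitution in \eqref{eq:ground} bounds the contribution from below by $-\sigma_{12}(\rho w_s/w)(p)f(p)^2$. This is at least $-Cf(p)^2$, because $r_0\ge R_0>\sqrt2$.
\item The short half-edge has length $\ell\to0$ and a Dirichlet end. It contributes at least $c\,\ell^{-1}f(p)^2$.
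\end{itemize}
So $q(f)>0$ if $f(p)\neq0$. If $f(p)=0$, each contribution is positive unless $f$ vanishes on the corresponding edge. This proves the claim, and Lemma~\ref{lem:index} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By the law of cosines, as in \eqref{eq:cos}, we have $w_s\le0$ on both polygon edges leaving a corner. No polygon edge can have $w>0$ throughout. Indeed, $\rho w_s$ would then be strictly decreasing along it, while $w_s\le0$ at its start and $w_s\ge0$ at its end. Hence the unbounded parts of the $m$ rays lie in $m$ different components $D_1,\dots,D_m$ of $\{w>0\}$. The form $q$ vanishes on the span of the functions $w\mathbf 1_{D_i}$.

Suppose that fewer than $m$ eigenvalues lie below $1$. Then some $f=\sum c_iw\mathbf 1_{D_i}\neq0$ is orthogonal to the corresponding eigenfunctions. As $q(f)=0$, it is an eigenfunction with eigenvalue $1$.

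Each $D_i$ has a boundary point, since $w$ has mean zero. If this point is interior to an edge, then $w$ changes sign there with non-zero slope, and the smoothness of $f$ forces $c_i=0$. If it is a corner, then $w\le0$ near it on both polygon edges; note that $w=w_s=0$ at one point implies $w\equiv0$ on that edge. So $f$ vanishes near the corner on these edges, and $\sum\sigma f_s=0$ again forces $c_i=0$. This contradiction and Lemma~\ref{lem:index} prove the theorem.
\end{proof}

\section{Nonlinear stability: Proof of Proposition~\ref{prop:stable}}\label{sec:nonlinear}

From now on $\Sigma$ is the shrinker of Proposition~\ref{prop:shrinker} and $P$ is its polygon.

\subsection{The energy landscape near the shrinker}\label{sec:reduced}
For a polygon $P'$ close to $P$, with corners $p'_1,\dots,p'_4$, define
\[
\cF(P')=\int_{P'}\sigma\rho\ds+\sigma_{12}\sum_{i=1}^4W(|p'_i|),\qquad W(r)=\int_r^\infty e^{-z^2/4}\,\mathrm dz.
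\]
Then $\cF(P)=F(\Sigma)$, and $P$ is a critical point of $\cF$. Suppose that a network $\Gamma$ contains $P'$ and four disjoint curves of tension $\sigma_{12}$ from its corners to infinity. Since $|x|_s\le1$,
\begin{equation}\label{eq:lower}
F(\Gamma)\ge\cF(P'),
\end{equation}
with equality only if these curves are radial rays and $\Gamma$ contains nothing else.

We parametrize polygons near $P$ as follows. Let $u$ be a function on the disjoint union of the four edges of $P$. The two edges at a corner are transversal, so there is a unique vector at the corner whose normal components are the two values of $u$. Extend these vectors to a field $\xi(u)$ on $P$ whose normal component is $u$ and whose tangential component is affine on each edge. Put $P_u=(\mathrm{id}+\xi(u))(P)$. Every polygon $C^1$-close to $P$ is of this form, with $u$ small in $C^1$.

Let $H$ be the Hessian of $u\mapsto\cF(P_u)$ at $0$. It is a bounded form on $H^1$, and it is coercive up to a compact perturbation. The integrand of $\cF$ is smooth in $(u,u_s)$, and the corner terms are smooth in the end values of $u$. As $\|u\|_{C^1}\to0$ we thus have
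\begin{equation}\label{eq:taylor}
\begin{aligned}
\cF(P_u)&=\cF(P)+\tfrac12H(u,u)+o(\|u\|_{H^1}^2),\\
D\cF(P_u)&=H(u,\cdot)+o(\|u\|_{H^1})\quad\text{in }(H^1)^*.
\end{aligned}
\end{equation}

To compute $H$, note that the edges of $\Sigma$ are geodesics of the metric $\rho^2|\mathrm dx|^2$, whose Gauss curvature is $\rho^{-2}$. We may let all points move along geodesics, because $P$ is critical. The index form of an edge, evaluated on $un$, is then the corresponding part of \eqref{eq:Q}.

The function $W(|x|)$ is the distance to infinity in this metric. Its Hessian at a corner is the index form, along the ray, of the Jacobi field proportional to $|x|\,n$. Let $\bar u$ extend $u$ to the rays by multiples of $|x|$, in such a way that $\sum\sigma\bar u=0$ at the junctions. We conclude that
\begin{equation}\label{eq:HQ}
H(u,v|_P)=Q(\bar u,v)\qquad\text{for all }v\text{ in the domain of }Q.
\end{equation}

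\begin{lemma}\label{lem:landscape}
There are $c,C>0$ such that the following holds for every polygon $P'$ sufficiently $C^1$-close to $P$.
\begin{itemize}
\item[i)] There is a similarity $S$ close to the identity with $SP'=P_u$ and
\[
\cF(SP')\ge\cF(P)+c\|u\|_{H^1}^2.
\]
\item[ii)] There is a rotation of $P'$ of the form $P_u$ with
\[
|\cF(P')-\cF(P)|+\|u\|_{H^1}^2\le C\|D\cF(P_u)\|_{(H^1)^*}^2.
\]
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:HQ} and Proposition~\ref{prop:shrinker} iii), the form $H$ is positive definite, and hence coercive, on the common kernel of four continuous linear functionals. Functionals of the form $\int_P\chi u\ds$ with $\chi\in C_c^\infty(\R^2)$ are dense in $(H^1)^*$. So there are $\chi_1,\dots,\chi_4$ with
\begin{equation}\label{eq:coercive}
H(u,u)+C\sum_{i=1}^4\Big(\int_P\chi_iu\ds\Big)^2\ge c\|u\|_{H^1}^2\qquad\text{for all }u.
\end{equation}
By \eqref{eq:lower} and \eqref{eq:entropy}, we have $\cF(SP)\le\cF(P)$ for all similarities $S$ near the identity. Thus $H\le0$ on the four-dimensional space of infinitesimal similarities. By \eqref{eq:coercive}, the four functionals are linearly independent on that space.

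The implicit function theorem now yields a similarity $S$ such that each $\chi_i$ has the same integral over the regions enclosed by $SP'$ and by $P$. Writing $SP'=P_u$, this means $\int_P\chi_iu\ds=o(\|u\|_{H^1})$. Part i) follows from \eqref{eq:taylor} and \eqref{eq:coercive}.

By \eqref{eq:HQ}, if $u$ is in the kernel of $H$, then $\bar u$ is in the kernel of $Q$. So the kernel of $H$ is spanned by the infinitesimal rotation. Rotate $P'$ so that its first corner lies on the same half-line as the first corner of $P$. This is a linear condition on $u$, transversal to the kernel. Since $H$ is Fredholm, we get $\|u\|_{H^1}\le C\|H(u,\cdot)\|_{(H^1)^*}$. Part ii) follows from \eqref{eq:taylor}.
\end{proof}

\subsection{Pseudolocality}
On a part of a regular flow without cycles, we can add a constant to the tangent angle of each edge to obtain a continuous function $\theta$. With $\partial_t$ denoting the derivative along the normal motion, it satisfies
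\begin{equation}\label{eq:heat}
\theta_t=\theta_{ss}\ \text{ on edges},\qquad \textstyle\sum\sigma\theta_s=0\ \text{ at junctions}.
\end{equation}
Continuous solutions of \eqref{eq:heat} obey the maximum principle. Indeed, at a maximum in a junction all three first derivatives vanish, so all three second derivatives are non-positive.

We also use the pseudolocality theorem \cite[Theorem 1.5 and Remarks 1.6]{INS}. For every $\eta>0$ there are $\varepsilon,\delta>0$ with the following property. If a smooth embedded curve shortening flow in a unit ball is initially an $\varepsilon$-Lipschitz graph through the center, then it is an $\eta$-Lipschitz graph in the concentric ball of radius $\delta$ up to time $\delta^2$.

\begin{lemma}\label{lem:pseudo}
Let $\Gamma^j$ be regular flows on $[0,t_j)$ with $t_j\le1$, fixed tensions, and uniformly bounded length ratios. Suppose that $\Gamma_0^j$ converges in $C^1_{\rm loc}$ to a set $Y$ that is empty, a line, or three half-lines meeting at a junction. Then $\Gamma^j_t\to Y$ in $C^1_{\rm loc}$, uniformly in $t$. Moreover, $t^{(m+1)/2}\partial_s^mk\to0$ locally uniformly for every $m\ge0$.
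\end{lemma}

\begin{proof}
For $x\in\Gamma^j_t$, monotonicity gives $F(\Gamma^j_0;x,t)\ge2\sqrt\pi\min\sigma$. If $x$ is a junction, it gives $F(\Gamma_0^j;x,t)\ge\sqrt\pi\sum\sigma$. The first inequality settles the case $Y=\emptyset$.

If $Y$ is a line of tension $\sigma_Y$, then $F(\Gamma^j_0;x,t)\le2\sqrt\pi\,\sigma_Y+o(1)$, uniformly for bounded $x$ and $t\le1$. By \eqref{eq:star}, no fixed ball contains a junction when $j$ is large. Pseudolocality and the interior estimates for graphs \cite{EH} give the assertion.

Now let $Y$ have a junction, say at the origin. By the case of a line, the flow crosses $\partial B_L$ in three arcs whose directions differ from those of $Y$ by an amount that is small for large $L$ and $j$. Inside $B_L$ the network therefore remains a tree with one junction. By the maximum principle, the oscillation of $\theta$ tends to zero on compact sets.

Suppose that $t^{1/2}|k|$ were unbounded on a compact set. Point selection and rescaling would give a unit parabolic cylinder on which $|k|\le2$, with $|k|=1$ at its center. The interior estimates bound $k_s$ there, so $\theta$ would oscillate by a fixed amount. This is impossible. Hence $t^{1/2}|k|$ is locally bounded, and the interior estimates and interpolation with $\theta$ give the decay of all derivatives. Finally, the speed is $o(t^{-1/2})$, so the displacement tends to zero.
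\end{proof}

We will use this lemma after rescaling, in the equivalent form that closeness to such a set $Y$ in a sufficiently large ball persists for unit time.

\subsection{Trapping and convergence}

\begin{proof}[Proof of Proposition~\ref{prop:stable}]
Let $\lambda_j\to\infty$, and let $\Gamma^j_0$ be any initial data that are $\delta_j$-close to $\Gamma^{\lambda_j}$, with $\delta_j\to0$. It suffices to prove the conclusions for all large $j$. The length ratios are uniformly bounded. We omit the index $j$ when possible.

Let $P_t$ be the boundary of the central grain, $A(t)$ its area, and $\bar x(t)$ its barycenter. The corner angles are fixed, so $A'=-\int_{P_t}k\ds=-\omega$ is constant. On $P$ we have $k=\frac12x\wedge\tau$, so $\omega$ is also the area enclosed by $P$. After a similarity that tends to the identity, we may assume $A(t)=\omega(1-t)$ and $\bar x(0)=0$. Put
\[
\tilde\Gamma_t=\frac{\Gamma_t-\bar x(t)}{\sqrt{1-t}}.
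\]
Its polygon $\tilde P_t$ encloses the same area as $P$ and has the same barycenter.

Fix a large $R$ and a small $\eta$, independent of $j$. We call $t<1$ \emph{good} if the flow is regular on $[0,t]$ and, for every $t'\le t$, some rotation of $\tilde\Gamma_{t'}$ is $\eta$-close to $\Sigma$ in $B_R$.

\textit{Step 1: Estimates at good times.} We have
\[
\sqrt{1-t}\;\bar x'(t)=-\frac1\omega\int_{\tilde P_t}x\,k\ds.
\]
Writing $k\ds=\mathrm d\theta$ and integrating by parts on each edge, we see that this integral is Lipschitz in the $C^1$ topology. It vanishes on $P$ by symmetry. Hence
\begin{equation}\label{eq:drift}
|\bar x'(t)|\le C\eta\,(1-t)^{-1/2}.
\end{equation}

Lemma~\ref{lem:pseudo}, applied at a small fixed scale from a slightly earlier time, bounds all derivatives of the curvature of $\tilde\Gamma_t$ in $B_{3R/4}$. The bounds are uniform in $j$ and in good times $t$ bounded away from $0$.

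Next let $x\in\Gamma_t$ with $|x-\bar x(t)|\ge\frac R2\sqrt{1-t}$. Choose $t'<t$ with
\[
|x-\bar x(t')|=\tfrac R4\sqrt{1-t'},
\]
and set $t'=0$ if there is no such time. At time $t'$ and scale $\sqrt{1-t'}$, the network is close to a set $Y$ as in Lemma~\ref{lem:pseudo} in a large ball around $x$. This follows from the definition of good times if $t'>0$, and from the form of $\Gamma^{\lambda_j}$ if $t'=0$. So the lemma controls the flow near $x$ from time $t'$ on, for as long as it is regular.

If $t'>0$, then $t-t'\ge c(1-t)$ by \eqref{eq:drift}, and the flow near $x$ is a single, nearly radial arc. It follows that the derivative bounds for $\tilde\Gamma_t$ hold on all of $\R^2$. The four edges leaving $P_t$, which we call the \emph{legs}, reach distance $c\lambda_j$, and all other junctions stay at least that far away. In particular, the flow remains regular at any limit $t<1$ of good times.

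\textit{Step 2: All times $t<1$ are good.} We claim that for any good times $t_j$, the networks $\tilde\Gamma^j_{t_j}$ converge to $\Sigma$ in $C^1_{\rm loc}$ after suitable rotations. If $t_j\to0$, this follows from Lemma~\ref{lem:pseudo} at small scales. Otherwise, by Step~1, a subsequence converges after rotations to a network $\Gamma'$. It contains a polygon $P'$ that is $\eta$-close to $P$, and four legs going to infinity.

Let $S$ be the similarity of Lemma~\ref{lem:landscape} i). We have
\[
F(S\tilde\Gamma^j_{t_j})=F(\Gamma^j_{t_j};y_j,\ell_j),
\]
where $y_j$ is bounded by \eqref{eq:drift} and $\ell_j/(1-t_j)$ is close to $1$. In particular $\ell_j+t_j\in[\frac12,2]$. By monotonicity, the convergence $\Gamma^j_0\to\Sigma$, and \eqref{eq:entropy},
\[
F(S\tilde\Gamma^j_{t_j})\le F(\Gamma_0^j;y_j,\ell_j+t_j)\le F(\Sigma)+o(1).
\]
Passing to the limit and using \eqref{eq:lower}, we obtain
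\[
F(\Sigma)\ge F(S\Gamma')\ge\cF(SP')\ge F(\Sigma)+c\|u\|_{H^1}^2.
\]
So equality holds throughout, and $S\Gamma'=\Sigma$. As $P'$ and $P$ enclose the same area and have the same barycenter, $S$ is a rotation. This proves the claim.

For large $j$, at every good time some rotation of $\tilde\Gamma_t$ is therefore $\eta/2$-close to $\Sigma$ in $B_{R+1}$. The set of good times is thus open in $[0,1)$. It is closed by Step~1, so it is all of $[0,1)$.

\textit{Step 3: Convergence of the rescaled flow.} Fix a large $j$. By \eqref{eq:drift}, $\bar x(t)$ has a limit $x_0$. Put
\[
\zeta=-\log(1-t),\qquad \hat\Gamma_\zeta=e^{\zeta/2}(\Gamma_t-x_0).
\]
The polygon $\hat P_\zeta$ of this network is $C\eta$-close to a rotation of $P$. The normal velocity of $\hat\Gamma_\zeta$ is $d=k+\frac12x\cdot n$, and
\[
\frac{\mathrm d}{\mathrm d\zeta}F(\hat\Gamma_\zeta)=-D(\zeta),\qquad D(\zeta)=\int_{\hat\Gamma_\zeta}\sigma d^2\rho\ds.
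\]

Let $r=|x|$. By Step~1, for large $\zeta$ the part of $\hat\Gamma_\zeta$ in $\{r\le e^{\zeta/2}\}$ consists of the polygon and the four legs. On the legs, oriented outwards, we have $r_s\ge\frac12$ and $r\ge r_0-C\eta>\sqrt2$. The function $y=x\wedge\tau$ satisfies $y_s=rr_s(d+\frac y2)$, and so
\[
\Big(\frac{\rho y^2}{r}\Big)_s=\rho\,r_s\Big(\Big(\frac12-\frac1{r^2}\Big)y^2+2yd\Big).
\]
The coefficient $\frac12-r^{-2}$ has a positive lower bound. Integrate along a leg, from its corner $p$ to $r=e^{\zeta/2}$, and use Young's inequality. This gives
\begin{equation}\label{eq:legs}
y(p)^2+\int_{\rm leg}\rho y^2\ds\le C\big(D+e^{-\zeta}\big).
\end{equation}
Since $1-r_s\le1-r_s^2=y^2/r^2$, it follows that
\[
|F(\hat\Gamma_\zeta)-\cF(\hat P_\zeta)|\le C\big(D+e^{-\zeta}\big).
\]

By the balance of forces, the first variation of $\cF$ at $\hat P_\zeta$ in a direction $\xi$ is
\[
-\int_{\hat P_\zeta}\sigma\rho\,d\;\xi\cdot n\ds+\sigma_{12}\sum_p\rho(p)\Big(\tau_{\rm leg}(p)-\frac p{|p|}\Big)\cdot\xi(p).
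\]
By \eqref{eq:legs}, its squared norm in $(H^1)^*$ is at most $C(D+e^{-\zeta})$. With $E(\zeta)=F(\hat\Gamma_\zeta)-F(\Sigma)$, Lemma~\ref{lem:landscape} ii) now yields
\begin{equation}\label{eq:loj}
|E|+\|u\|_{H^1}^2\le C\big(D+e^{-\zeta}\big),\qquad E'=-D.
\end{equation}
As $D$ is integrable, $E$ decreases to $0$. Then \eqref{eq:loj} gives $E\le Ce^{-c\zeta}$. Applying the Cauchy--Schwarz inequality on unit intervals, we get $\int^\infty D^{1/2}\,\mathrm d\zeta<\infty$.

The region enclosed by $\hat P_\zeta$ therefore converges in $L^1$. By \eqref{eq:loj}, its limit is bounded by a rotation of $P$. By \eqref{eq:legs} and the derivative bounds of Step~1, $\hat\Gamma_\zeta$ converges locally smoothly to the corresponding rotation of $\Sigma$.

\textit{Step 4: The limit network.} Near a point $x\ne x_0$, Step~1 controls the flow from a fixed time $t'<1$ up to time $1$. This gives smooth convergence to a regular network away from $x_0$.

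For $x$ close to $x_0$, Step~3 allows us to repeat that argument with arbitrarily large $R$, arbitrarily small $\eta$, and a fixed rotation. Hence the tangents of the four limit arcs converge at $x_0$ to the directions of the rays. Finally, the energy in $B_r(x_0)$ is at most $Cr$ at all times, so the energy converges.
\end{proof}

\section{Two continuations: Proof of Proposition~\ref{prop:restart}}\label{sec:restart}

\begin{proof}[Proof of Proposition~\ref{prop:restart}]
Translate the singular point and time to $(0,0)$, and write $\Gamma_0$ for the limit network. Let $\cC$ now denote its tangent cone at the origin. Rotate so that the chosen sectors are bisected by the $x_1$-axis.

\textit{Step 1: The expander.} An edge of a self-similarly expanding network satisfies $k=\frac12x\cdot n$. In the notation of \eqref{eq:ode}, this means
\[
\frac{\mathrm d\psi}{\mathrm d\varphi}=-1-\frac{r^2}2,\qquad re^{r^2/4}\sin\psi=\text{const}.
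\]
Define $\psi_0\in(\gamma,\pi/2]$ by $2\sigma_{12}\cos\psi_0=\sigma_{ij}$. The solution that starts at a point $(b,0)$ with $b>0$ and $\psi=\psi_0$ goes to infinity with limiting polar angle
\[
\varphi_\infty(b)=\int_0^{\psi_0}\frac{\mathrm d\psi}{1+r(\psi)^2/2}.
\]
This is continuous in $b$, tends to $\psi_0$ as $b\to0$, and tends to $0$ as $b\to\infty$. Choose $b$ with $\varphi_\infty(b)=\gamma$, and reflect the curve in both axes. If $i\ne j$, add the segment from $(-b,0)$ to $(b,0)$. The result is a regular expander $\cE$ without cycles, asymptotic to $\cC$.

We claim that $\cE$ is the only regular expander with the same edges, phases, and asymptotic rays; compare \cite[Section 4]{INS}. The edges of an expander are geodesics of the complete, negatively curved metric $e^{|x|^2/2}|\mathrm dx|^2$. Along an unbounded edge we have $|\varphi-\varphi_\infty|\le Cr^{-3}e^{-r^2/4}$, so the edge is asymptotic to its ray in this metric too.

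If $i=j$, the claim is the uniqueness of the geodesic joining two points at infinity. If $i\ne j$, let $b_1,\dots,b_4$ be the Busemann functions of the four rays. The balance of forces says that the pair of junctions is a critical point of
\[
(p,p')\mapsto\sigma_{ij}\operatorname{dist}(p,p')+\sigma_{12}\big(b_1(p)+b_2(p)+b_3(p')+b_4(p')\big).
\]
This function is convex. It is strictly convex near the junctions of $\cE$, where the two unbounded edges are not collinear. So the critical point is unique, and it determines the network.

\textit{Step 2: Approximate solutions.} Choose $R_\varepsilon\to\infty$ with $\varepsilon R_\varepsilon\to0$. In the annulus $\varepsilon R_\varepsilon\le|x|\le2\varepsilon R_\varepsilon$, both $\varepsilon\cE$ and $\Gamma_0$ are graphs over $\cC$ whose slopes, and heights divided by $|x|$, tend to zero. Joining them with a cutoff function gives an initial datum that equals $\varepsilon\cE$ inside the annulus and $\Gamma_0$ outside. Its energy tends to that of $\Gamma_0$. Let $\Gamma^\varepsilon_t$ be the regular flow that starts from it at time $\varepsilon^2$.

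Fix a large $R$ and a small $\eta$. Call $t$ \emph{good} if the flow is regular up to time $t$ and $\Gamma^\varepsilon_{t'}/\sqrt{t'}$ is $\eta$-close to $\cE$ in $B_R$ for all $t'\in[\varepsilon^2,t]$. For small $t$, Lemma~\ref{lem:pseudo} applied from the initial time controls the flow in $\{|x|\ge\frac R2\sqrt t\}$. At good times it also controls the flow in $B_{3R\sqrt t/4}$. So the flow stays regular at small limits of good times.

\textit{Step 3: A uniform interval of good times.} We claim that $\Gamma^{\varepsilon_m}_{t_m}/\sqrt{t_m}\to\cE$ in $C^1_{\rm loc}$ whenever the times $t_m\to0$ are good. Rescale parabolically so that $t_m$ becomes $1$. We may assume that the rescaled initial times converge to some $t_*\in[0,1]$. If $t_*=1$, the claim follows from Lemma~\ref{lem:pseudo}.

Otherwise a subsequence converges to a regular flow $\Gamma'_t$ on $(t_*,1]$ with the edges and phases of $\cE$. Its unbounded edges approach the rays of $\cC$ in direction as $|x|/\sqrt t\to\infty$. As $t\downarrow t_*$, it converges to $\sqrt{t_*}\,\cE$ in $C^1_{\rm loc}$ if $t_*>0$. If $t_*=0$, it converges to $\cC$ in $C^1_{\rm loc}$ away from the origin, and $\theta$ stays bounded.

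Since there are no cycles, on each component we can define a continuous function $\beta$ by
\[
\beta_s=x\wedge\tau,\qquad \beta_t=k\,x\cdot\tau-2\theta.
\]
As in \cite[Section 3]{INS}, the function $\alpha=\beta+2t\theta$ satisfies
\[
\alpha_t=\alpha_{ss},\qquad \alpha_s=2tk-x\cdot n.
\]
At a junction, $\sum\sigma\alpha_s=0$, because $\sum\sigma k=0$ and $\sum\sigma\tau=0$. Let $\Phi=(2-t)^{-1/2}e^{-|x|^2/(4(2-t))}$. The weighted monotonicity formula gives, for $t'\in(t_*,1)$,
\[
2\int_{t'}^1\!\int_{\Gamma'_t}\sigma\alpha_s^2\,\Phi\ds\,\mathrm dt\le\int_{\Gamma'_{t'}}\sigma\alpha^2\,\Phi\ds.
\]
This remains true if we add a constant to $\alpha$ on each component.

The function $\alpha$ grows at most quadratically. Its oscillation on bounded parts of each component tends to zero as $t'\downarrow t_*$. Indeed, $\alpha$ is constant on an expander, and $\beta$ is constant on a cone. With suitable constants, the right-hand side thus tends to zero. Hence $\alpha_s\equiv0$, and $\Gamma'_1$ is an expander asymptotic to $\cC$. By Step~1 it equals $\cE$, which proves the claim.

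It follows that there is $t_0>0$ such that, at all good times $t\le t_0$, the closeness holds with $\eta/2$ in $B_{R+1}$. By continuity, all times in $[\varepsilon^2,t_0]$ are good.

\textit{Step 4: Conclusion.} As $\varepsilon\to0$, a subsequence of the flows converges to a regular flow on $(0,t_0]$. Near the origin it has the edges and phases of $\cE$. By Lemma~\ref{lem:pseudo}, it converges to $\Gamma_0$ in $C^1$ away from the origin as $t\downarrow0$. Its energy in $B_r$ is at most $Cr$. So its phases and its energy converge to those of $\Gamma_0$, and it is the required continuation.
\end{proof}

\end{document}
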